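# Beyond maximal rank: Kronecker restrictions of indecomposable quiver representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann proved that in a real root representation of a quiver, every row and every column of arrows has maximal rank. We prove that every Kronecker module formed from block matrices of distinct arrows is rigid, and hence determined up to isomorphism by its dimensions. We prove the corresponding genericity theorem for all positive roots. We also classify the subquivers on which real root representations are always rigid.

## 1. Introduction

Quivers are finite and have no loops. Oriented cycles are allowed, and subquivers need not be full. We write $\langle-,-\rangle$ for the Euler form, $(-,-)$ for its symmetrization, and $p(\alpha)=1-\langle\alpha,\alpha\rangle$. A representation $M$ is *rigid* if $\operatorname{Ext}^1(M,M)=0$. Over an algebraically closed field this means that its orbit is dense.

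By Kac's theorem, the indecomposables whose dimension vector is a positive root $\alpha$ depend on $p(\alpha)$ parameters. Unless $\alpha$ is a Schur root, they all lie in a proper closed subset of the representation space, so they need not behave like general representations.

### Previous results

* Wiedemann [W1, Theorem A] proved that every real root representation $X$ is of *maximal rank type*. That is, for every set $A$ of arrows ending at a vertex $i$, the map $\bigoplus_{\theta\in A}X_{t(\theta)}\to X_i$ has maximal rank, and dually for arrows starting at $i$.
* His thesis [W2] allows linear combinations of the arrows in these maps (see the account in [B, §3]).
* Crawley-Boevey [CB] treated all positive roots, for individual arrows. The absolutely indecomposable representations over $\mathbb F_q$ in which prescribed arrows have maximal rank are counted by a monic polynomial of degree $p(\alpha)$.
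* Bissinger [B] determined the roots of a generalized Kronecker quiver for which every nonzero linear combination of the arrows is injective in every indecomposable.

### New results

Fix lists of vertices $i_1,\dots,i_s$ and $j_1,\dots,j_l$ of $Q$, with repetitions allowed. A *block* is an array of distinct arrows $\theta_{\mu\nu}:i_\nu\to j_\mu$. In a representation $X$ it gives a linear map
$$\bigoplus_\nu X_{i_\nu}\longrightarrow\bigoplus_\mu X_{j_\mu}.$$
An *$r$-pencil* consists of $r$ blocks on the same two lists, with all $rls$ arrows distinct. It turns $X$ into a representation $R(X)$ of the Kronecker quiver $K_r$, which has $r$ arrows $1\to2$. We write $(m,n)$ for the dimension vector of $R(X)$. When $l=s=1$, $R(X)$ is the restriction of $X$ to $r$ parallel arrows.

**Theorem 1.** *Let $X$ be a real root representation of any quiver over any field. For every pencil, $R(X)$ is rigid.*

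Wiedemann's Theorem A is the case $r=1$, $\min(l,s)=1$. For $r\ge2$, rigidity is strictly stronger than the earlier rank conditions. For example, consider the direct sum of the indecomposable $K_2$-modules of dimensions $(1,2)$ and $(3,4)$. All its rows, columns and nonzero linear combinations of arrows have maximal rank, but it is not rigid.

Theorem 1 implies that if $A_1,\dots,A_r$ are the maps of $R(X)$, then for all scalar matrices $C_i$ of a common size, $\sum C_i\otimes A_i$ has the largest rank attained by any $r$-tuple of $n\times m$ matrices.

**Theorem 2.** *Let the field be algebraically closed, let $\alpha$ be any positive root, and fix an $r$-pencil. Exclude the case in which $r=2$, $m=n$ and $p(\alpha)=1$ all hold. Let $U$ be a nonempty open $\mathrm{GL}_m\times \mathrm{GL}_n$-invariant subset of $\operatorname{Rep}(K_r,(m,n))$. Then the indecomposables $X$ of dimension $\alpha$ with $R(X)\notin U$ depend on fewer than $p(\alpha)$ parameters.*

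The number of parameters of a constructible invariant set $S$ is $\max_e(\dim S_e-e)$, where $S_e$ is the union of its $e$-dimensional orbits. An exclusion is necessary, as $Q=K_2$, $\alpha=(2,2)$ shows. The case $r=1$ already shows that, for every positive root, a generic indecomposable is of maximal rank type.

Finally, we determine how far rigidity of restrictions extends.

**Theorem 3.** *For a connected quiver $\Gamma$, the following are equivalent.*

1. *For every quiver $Q\supseteq\Gamma$, every real root representation of $Q$ has rigid restriction to $\Gamma$.*
2. *$\Gamma$ is a point, some $K_r$, $\bullet\to\bullet\leftarrow\bullet$, or $\bullet\leftarrow\bullet\to\bullet$.*

For $r=1$ we extend Wiedemann's device of inserting a vertex, combined with point counting as in [CB]. The main work is for $r\ge2$. There we induct along the preprojective component of $K_r$, using a counting extension of Ringel's reflection functors.

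## 2. Conventions and quoted results

Call $X$ *$F$-natural* if $\operatorname{Hom}(F,X)=0$ or $\operatorname{Ext}^1(F,X)=0$. This is an open condition on $X$. The sign of the Euler form determines which group vanishes.

**Kac's theorem** [K1, K3]. Let $\operatorname{Ind}(Q,\alpha)$ be the set of isomorphism classes of absolutely indecomposable representations of dimension $\alpha$ over $\mathbb F_q$. It is empty unless $\alpha$ is a positive root. In that case its cardinality is a monic polynomial in $q$ of degree $p(\alpha)$. For a real root there is a unique indecomposable over any field, and it is absolutely indecomposable [K1, S2].

In §§3–4 we work over $\mathbb F_q$, where $q$ runs through the powers of a fixed prime power. A property holds for *almost all* $X\in\operatorname{Ind}(Q,\alpha)$ if it fails for $o(q^{p(\alpha)})$ classes as $q\to\infty$. Equivalently, it holds for $(1+o(1))q^{p(\alpha)}$ classes. "General" refers to a dense open set of representations over $\overline{\mathbb F}_q$.

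**Canonical decomposition** [K2; S1, §§2–3]. The indecomposable summands of a general representation of dimension $\alpha$ have fixed dimension vectors $\gamma^1,\dots,\gamma^h$, the *canonical summands* of $\alpha$. Each is a Schur root, meaning that its general representation is a brick (has only scalar endomorphisms). We have $\langle\gamma^i,\gamma^j\rangle\ge0$ for $i\ne j$. Isotropic Schur roots are indivisible.

**BGP functors** [BGP]. Let $y$ be a sink. The functor $S_y^+$ replaces $X_y$ by the kernel of the total incoming map and reverses the arrows at $y$. On indecomposables other than the simple at $y$ it is bijective, preserves Hom spaces and the Euler form, and acts on dimension vectors by the reflection $s_y$.

**Ringel's functors** [R2, §1]. Let $E$ be a rigid brick of dimension $\varepsilon$. Suppose $X$ has dimension $\beta$ and $\operatorname{Hom}(E,X)=\operatorname{Hom}(X,E)=0$. The universal extension $\sigma_EX$ is filtered by $X$ and copies of $E$, has no summand $E$, and has dimension $\beta-(\beta,\varepsilon)\varepsilon$. The functor $\sigma_E$ is fully faithful modulo maps factoring through sums of copies of $E$. In particular, it preserves absolute indecomposability and is injective on isomorphism classes. Moreover,
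$$\dim\operatorname{End}\sigma_EX=\dim\operatorname{End}X+\langle\beta,\varepsilon\rangle\langle\varepsilon,\beta\rangle.\tag{1}$$

**Kronecker modules** (see [BGP, K1, R1]). Let $r\ge2$, and define $c_j$ for $j\in\mathbb Z$ by $c_0=0$, $c_1=1$, $c_{j+1}=rc_j-c_{j-1}$. The indecomposable preprojective $K_r$-modules $P_0,P_1,\dots$ are rigid bricks of dimensions $\pi_j=(c_j,c_{j+1})$. Put $\kappa=m^2+n^2-rmn$. We use three standard facts.

* **(K1)** We have $\langle\pi_i,\pi_j\rangle=c_{j-i+1}$. Reflection at the sink, followed by exchanging the vertex names, sends $P_j$ to $P_{j-1}$ for $j\ge1$. For $j\ge2$ we have $\operatorname{Ext}^1(P_j,M)\cong\operatorname{Hom}(M,P_{j-2})^*$ and $\langle\pi_j,\xi\rangle=-\langle\xi,\pi_{j-2}\rangle$.
* **(K2)** Let $M$ be indecomposable and $j\ge1$. Then $\operatorname{Hom}(P_j,M)=0$ exactly when $M\in\{P_0,\dots,P_{j-1}\}$. Also $\operatorname{Ext}^1(P_j,M)\neq0$ exactly when $M\in\{P_0,\dots,P_{j-2}\}$.
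* **(K3)** If $m<n$ and $\kappa>0$, the general module of dimension $(m,n)$ is a rigid module $P_j^x\oplus P_{j+1}^y$. If $\kappa\le0$, its summands are regular, with dimension vectors proportional to $(m,n)$. In both cases it is $P_t$-natural for every $t$.

## 3. Four lemmas

**Lemma 4.** *For every positive root $\alpha$ and every block, the block has maximal rank in almost all $X\in\operatorname{Ind}(Q,\alpha)$.*

*Proof.* Form $\widehat Q$ by deleting the arrows of the block and adding a vertex $z$ with arrows $i_\nu\to z$ and $z\to j_\mu$. Factor the block through its image, placed at $z$. This embeds the representations in which the block has rank $\rho$ fully faithfully among the representations of $\widehat Q$ of dimension $\widehat\alpha=\alpha+\rho e_z$. We have
$$p(\widehat\alpha)=p(\alpha)-mn-\rho^2+\rho m+\rho n=p(\alpha)-(m-\rho)(n-\rho).$$
By Kac's theorem, each $\rho<\min(m,n)$ contributes $O(q^{p(\alpha)-1})$ classes. ∎

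The next lemma is Kac's argument for independence of orientation, stated for bimodules. An $\mathbb F_q$-algebra is *split local* if its quotient by its radical is $\mathbb F_q$.

**Lemma 5.** *Let $\Lambda$ be a finite-dimensional $\mathbb F_q$-algebra and $M$ a finite-dimensional bimodule. The number of $\Lambda^\times$-conjugacy classes of $\mu\in M$ for which $\Lambda_\mu=\{f:f\mu=\mu f\}$ is split local is unchanged when $M$ is replaced by $M^*$.*

*Proof.* Extend scalars to $\overline{\mathbb F}_q$. Consider pairs $(P,\mu)$, where $P$ is a finitely generated projective right module and $\mu\in M(P):=\operatorname{Hom}_\Lambda(P,P\otimes_\Lambda M)$. These pairs form a Krull–Schmidt category, and Frobenius $\varphi$ acts on its isomorphism classes. Let $N_d(P)$ be the number of $\varphi^d$-fixed classes with underlying module $P$, and let $A_d(P)$ be the number of indecomposable ones.

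Both numbers vanish unless $P$ has a form $P'$ over $\mathbb F_{q^d}$. In that case Lang's theorem shows that $N_d(P)$ counts the $\operatorname{Aut}P'$-orbits on $M(P')$, since all automorphism groups are connected.

Present $P'$ by an idempotent matrix $e$. Then $M(P')=e\operatorname{Mat}(M)e$, and the trace pairing identifies $M^*(P')$ with its dual. By Burnside's lemma, a finite group has equally many orbits on a finite vector space and on its dual. Thus $N_d(P)$ is the same for $M$ and $M^*$.

The difference $N_d(P)-A_d(P)$ counts $\varphi^d$-stable multisets of at least two indecomposables whose underlying modules sum to $P$. It is determined by the numbers $A_{d'}(P'')$ with $\dim P''<\dim P$, since these determine the number of Frobenius orbits of each length over each orbit of projectives. By induction, $A_d(P)$ is the same for $M$ and $M^*$. Now take $d=1$ and $P=\Lambda$. ∎

Suppose we reverse some arrows of $Q$. Fix a representation $Z$ of the subquiver consisting of all vertices and the unreversed arrows. Apply Lemma 5 to $\Lambda=\operatorname{End}Z$ and $M=\bigoplus\operatorname{Hom}(Z_{t(\theta)},Z_{h(\theta)})$, summed over the reversed arrows. We obtain:

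**(O)** *The number of $X\in\operatorname{Ind}(Q,\alpha)$ with a prescribed restriction to a subquiver is independent of the orientation of the arrows outside that subquiver.*

**Lemma 6.** *Let $E$ be a rigid brick of dimension $\varepsilon$, and let $F$ satisfy $\operatorname{Hom}(F,E)=\operatorname{Ext}^1(F,E)=0$. Let $\beta$ and $\alpha=\beta-(\beta,\varepsilon)\varepsilon$ be positive roots, with $\langle\beta,\varepsilon\rangle<0$. Suppose almost all $X\in\operatorname{Ind}(Q,\beta)$ are $E$-natural, are $F$-natural, and satisfy $\operatorname{Hom}(X,E)=0$. Then almost all members of $\operatorname{Ind}(Q,\alpha)$ are $F$-natural.*

*Proof.* Call $X\in\operatorname{Ind}(Q,\beta)$ *good* if it has the three properties. Since $p(\alpha)=p(\beta)$, it suffices to find at least as many $F$-natural classes in $\operatorname{Ind}(Q,\alpha)$ as there are good classes. Put $h=\langle\varepsilon,\beta\rangle$ and $x=-\langle\beta,\varepsilon\rangle>0$.

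If $h\le0$, a good $X$ has $\operatorname{Hom}(E,X)=0$. The map $X\mapsto\sigma_EX$ then does what is needed, because it changes neither $\operatorname{Hom}(F,-)$ nor $\operatorname{Ext}^1(F,-)$.

Let $h>0$. A good $X$ has $\operatorname{Ext}^1(E,X)=0$ and $\dim\operatorname{Hom}(E,X)=h$. In the bounded derived category, complete the evaluation map to a triangle
$$E^h\to X\to Y\to E^h[1].$$
The long exact sequences give
$$\operatorname{Hom}(E,Y[i])=0\ \text{ for all }i,\qquad \operatorname{Hom}(Y,E)=0.\tag{2}$$
They also show that $H_Y:=\operatorname{Hom}(Y,E[1])$ has dimension $h+x$, and that the $h$ components of $Y\to E^h[1]$ are linearly independent.

For any $Y$ satisfying (2) and any subspace $V\subseteq H_Y$, define $C(Y,V)$ by the triangle
$$E\otimes V^*\to C(Y,V)\to Y\to E[1]\otimes V^*,$$
whose last map is the canonical one. Then $\operatorname{Hom}(C(Y,V),E)=0$. We claim that, compatibly with composition,
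$$\operatorname{Hom}(C(Y,V),C(Y',V'))\cong\{f:Y\to Y'\mid V'f\subseteq V\}.\tag{3}$$
By (2), a morphism on the left induces a unique $f:Y\to Y'$. By completion of morphisms of triangles, the maps $f$ that arise are exactly those on the right. If $f=0$, the morphism factors through $E\otimes V'^*$ and is therefore zero. This proves (3).

Fix an object $Y$ arising from a good $X$. By (3), the good classes giving $Y$ inject into the set of $\operatorname{Aut}Y$-orbits of $h$-dimensional subspaces of $H_Y$ whose stabilizer algebra in $\operatorname{End}Y$ is split local.

Apply Lemma 5 to
$$\Lambda=\operatorname{End}Y\times\operatorname{Mat}_h(\mathbb F_q),\qquad M=\operatorname{Hom}(Y,E^h[1]).$$
Elements of $M$ are linear maps $\mathbb F_q^h\to H_Y$, and elements of $M^*$ are linear maps $H_Y\to\mathbb F_q^h$. If such a map $\mu$ has rank less than $h$, then $\Lambda_\mu$ contains a nontrivial idempotent. If it has rank $h$, then $\Lambda_\mu$ is the stabilizer algebra of its image or kernel, respectively. Hence there are equally many orbits of subspaces with split local stabilizer in dimensions $h$ and $x$.

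Let $V$ be such a subspace of dimension $x$, and put $C=C(Y,V)$. By (3), $\operatorname{End}C$ is split local. Since the category of representations is hereditary, $C\cong Z[i]$ for an absolutely indecomposable representation $Z$. As $\operatorname{Hom}(E,C)=V^*\neq0$, we have $i\in\{0,1\}$. The dimension vector of $C$ is $\beta-h\varepsilon+x\varepsilon=\alpha>0$, so $i=0$.

Finally, $\operatorname{Hom}(F,C[j])\cong\operatorname{Hom}(F,Y[j])\cong\operatorname{Hom}(F,X[j])$ for all $j$, so $C$ is $F$-natural. By (3), nonisomorphic objects $Y$, or different orbits of $V$, give nonisomorphic $C$. ∎

**Lemma 7.** *Let $\alpha$ be a positive root such that $(\alpha,\gamma)\le0$ for each canonical summand $\gamma$ of $\alpha$. Then $\alpha$ is imaginary, and the following hold.*

1. *If $p(\alpha)\ne1$, almost all $X\in\operatorname{Ind}(Q,\alpha)$ lie in any given nonempty invariant open subset of $\operatorname{Rep}(Q,\alpha)$.*
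2. *If a general representation of dimension $\alpha$ is $F$-natural, so are almost all $X\in\operatorname{Ind}(Q,\alpha)$.*

*Proof.* Write $\alpha=\gamma^1+\dots+\gamma^h$ for the canonical decomposition. Summing the inequalities gives $(\alpha,\alpha)\le0$, so $\alpha$ is imaginary.

We claim that either $h=1$, or $\alpha$ is isotropic and all $\gamma^i$ are proportional to $\alpha$. The proof uses only that the $\gamma^i$ are positive roots with $(\alpha,\gamma^i)\le0$ and $(\gamma^i,\gamma^j)\ge0$ for $i\neq j$.

If $(\alpha,e_y)>0$, no $\gamma^i$ equals $e_y$, so applying $s_y$ preserves these conditions. For the claim we may therefore assume $(\alpha,e_y)\le0$ for all $y$. Let $\gamma=\gamma^i$, and put $x_y=\gamma_y/\alpha_y\in[0,1]$ on the support of $\alpha$, which is connected. As in Kac's treatment of the fundamental region, expansion gives
$$0\le(\gamma,\alpha-\gamma)=\sum_yx_y(1-x_y)\alpha_y(\alpha,e_y)-\sum_{y\to y'}\alpha_y\alpha_{y'}(x_y-x_{y'})^2.$$
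Thus $x_y$ is constant. If $h>1$, this constant lies strictly between $0$ and $1$, which forces $(\alpha,\alpha)=0$. The claim follows.

If $h=1$, then $\alpha$ is a Schur root. The bricks in a nonempty invariant open set form $(1+o(1))q^{p(\alpha)}$ classes, which proves both assertions.

Otherwise $p(\alpha)=1$, and all $\gamma^i$ equal one isotropic Schur root $\delta$, since such roots are indivisible. Under the hypothesis of assertion 2, some representation of dimension $\delta$ is $F$-natural. Hence there are $(1+o(1))q$ classes of $F$-natural bricks $B$ of dimension $\delta$.

Each such $B$ has $\dim\operatorname{Ext}^1(B,B)=1$. The representations filtered by $B$ form a hereditary abelian category with unique simple object $B$ (Ringel's simplification [R1]), which has a uniserial object of length $h$. This object is absolutely indecomposable, is $F$-natural, and determines $B$. We obtain $(1+o(1))q$ classes of dimension $\alpha$, as required. ∎

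## 4. The main induction

Fix $r\ge2$. Call $Q$ *standard* if it contains $\Gamma=K_r$ on vertices $1,2$, and the only other arrows at these vertices are one joining $1$ to a vertex $z_1$ and one joining $2$ to a vertex $z_2$. The four vertices are distinct, and these two arrows may have either orientation.

Write $R(X)=X|_\Gamma$, and extend representations of $\Gamma$ by zero to $Q$. For a positive root $\alpha$, put
$$\alpha_\Gamma=(m,n),\qquad a=\alpha_{z_1},\qquad b=\alpha_{z_2}.$$
Call $\alpha$ *reduced* if $(\alpha,e_y)\le0$ for all $y\notin\{1,2\}$. We need two observations.

**(R1)** Suppose $\alpha_\Gamma\ne0$ and $y\notin\{1,2\}$. A property of $R(X)$ holds for almost all $X$ of dimension $\alpha$ if and only if it holds for almost all $X$ of dimension $s_y\alpha$. Indeed, by (O) we may make $y$ a sink, and $S_y^+$ does not change $R(X)$.

**(R2)** Suppose $\alpha$ is reduced and $(\alpha,\eta)\le0$ for every canonical summand $\eta$ of $\alpha_\Gamma$. Then Lemma 7 applies to $\alpha$. Indeed, a general representation has general restriction. So for each canonical summand $\gamma$ of $\alpha$, the vector $\gamma_\Gamma$ is a sum of such $\eta$, and hence $(\alpha,\gamma)\le0$.

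By (K3), observation (R2) applies whenever $\alpha$ is reduced and $\kappa\le0$, because $(\alpha,\alpha_\Gamma)=2\kappa-am-bn\le0$.

**Proposition 8.** *For every $t\ge0$, the following holds.*

$(H_t)$ *For every standard quiver $Q$ and positive root $\alpha$, the module $R(X)$ is $P_t$-natural for almost all $X\in\operatorname{Ind}(Q,\alpha)$.*

*Proof.* The modules $P_0$ and $P_1$ are projective, which gives $(H_0)$ and $(H_1)$. The resolution $0\to P_0\to P_1^r\to P_2\to0$ identifies Hom and Ext from $P_2$ with the kernel and cokernel of $X_1^r\to X_2$. So Lemma 4 gives $(H_2)$.

Assume $(H_t)$ with $t\ge2$. We prove $(H_{t+1})$ by induction on the sum of the coordinates of $\alpha$.

**Step 1: first reductions.** If $\alpha$ is supported on $\Gamma$, then $R(X)$ is indecomposable and (K2) gives the result. If $m\ge n$, Lemma 4 shows that each arrow of $\Gamma$ is surjective in almost all $X$. Then $R(X)$ has no preprojective summand, so $\operatorname{Ext}^1(P_{t+1},R(X))=0$.

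Assume therefore that $m<n$ and that $\alpha$ has a positive coordinate outside $\Gamma$. The orbit of $\alpha$ under $\langle s_1,s_2\rangle$ then consists of positive roots. By (R1) and induction, we may assume that $\alpha$ is reduced.

By (O), we may choose the orientation $z_1\to1$, $z_2\to2$. No arrow leaves $\Gamma$, so Hom and Ext from $P_j$ to $X$ agree with Hom and Ext from $P_j$ to $R(X)$. Write
$$\alpha_\Gamma=u\pi_{t-1}+v\pi_t,\qquad v=\langle\pi_t,\alpha\rangle,\qquad u=-\langle\pi_{t+1},\alpha\rangle.$$
If $v\le0$, then $(H_t)$ gives $\operatorname{Hom}(P_t,R(X))=0$ for almost all $X$. By (K2), also $\operatorname{Hom}(P_{t+1},R(X))=0$. So assume $v>0$.

**Step 2: the case $bc_t\le u$.** Let $R'$ be the Kronecker restriction of $S_2^+X$, with the vertex names exchanged. It contains the reflection of $R(X)$ as a submodule. A morphism from $P_{t+1}$ is determined by its component at the source, so
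$$\operatorname{Hom}(P_{t+1},R(X))\hookrightarrow\operatorname{Hom}(P_t,R').$$
The dimension vector of $R'$ is $u\pi_{t-2}+v\pi_{t-1}+(b,0)$. Hence $\langle\pi_t,\underline{\dim}R'\rangle=-u+bc_t\le0$. By $(H_t)$, the right-hand Hom space vanishes for almost all $X$.

**Step 3: the case $(\alpha,\pi_t)>0$.** The positive root $\beta=\alpha-(\alpha,\pi_t)\pi_t$ is smaller than $\alpha$, and $\langle\beta,\pi_t\rangle=-v<0$. Almost all $X\in\operatorname{Ind}(Q,\beta)$ are $P_t$-natural by $(H_t)$, and $P_{t+1}$-natural by induction.

Put $R''=R(S_1^+S_2^+X)$. In the reflected quiver no arrow enters $\Gamma$. Hence (K1) gives
$$\operatorname{Hom}_Q(X,P_t)\cong\operatorname{Hom}_\Gamma(R'',P_{t-2})\cong\operatorname{Ext}^1_\Gamma(P_t,R'')^*.$$
Likewise, $\langle\pi_t,\underline{\dim}R''\rangle=-\langle\beta,\pi_t\rangle=v>0$. Applying $(H_t)$ to $s_1s_2\beta$ shows that $\operatorname{Hom}_Q(X,P_t)=0$ for almost all $X$. Lemma 6, with $E=P_t$ and $F=P_{t+1}$, finishes this case.

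**Step 4: the remaining numerical conditions.** Put $f_j=(\alpha,\pi_j)$. We may now assume
$$v>0,\qquad bc_t>u,\qquad f_t\le0.\tag{4}$$
Let $w_j=b$ for even $j$ and $w_j=a$ for odd $j$. Define
$$d_0=n,\qquad d_1=m,\qquad d_{j+2}=rd_{j+1}-d_j+w_j.$$
Solving this recurrence gives
$$d_j=\langle\pi_j,\alpha\rangle+\sum_{i=0}^{j-2}c_{j-1-i}w_i.\tag{5}$$

Let $\omega_j=\cdots s_2s_1s_2$, with $j$ factors. The positive roots that $\omega_j$ makes negative are $\pi_0,\dots,\pi_{j-1}$. The coordinates of $\omega_j\alpha$ on $\Gamma$ are $d_j$ and $d_{j+1}$, with the even index at vertex $2$. In particular, all $d_j\ge0$. For $j\ge1$, the pairings of $\omega_j\alpha$ with the simple roots at the vertices carrying $d_j$ and $d_{j+1}$ are $f_j$ and $-f_{j-1}$, respectively. Also $f_j=d_j-d_{j+2}$.

We have $f_j\le0$ for every $j\ge t$. Otherwise $f_{j-1}\le0<f_j$ for some $j$. The recurrence $f_{j+1}=rf_j-f_{j-1}$ would then make the sequence $f$ positive and increasing from that point on, forcing some $d_i<0$.

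Suppose $u\le0$. By (K2) and (K3), either $\kappa\le0$, or every canonical summand of $\alpha_\Gamma$ is a $\pi_j$ with $j\ge t$. In both cases (R2) applies. It also applies if $u>0$ and $f_{t-1}\le0$, since the canonical summands are then $\pi_{t-1}$ and $\pi_t$. In all these cases, Lemma 7(2) and (K3) give the result.

So, in addition to (4), assume
$$u>0,\qquad f_{t-1}>0.\tag{6}$$

**Step 5: the case $t\ge3$.** We claim that
$$d_t\ge2w_t,\qquad d_{t+1}\ge2w_{t+1}.\tag{7}$$
For $t\ge4$, equations (4) and (5) give
$$d_t\ge v+c_3w_{t-4},\qquad d_{t+1}\ge(bc_t-u)+c_3w_{t-3}.$$
Since $c_3=r^2-1\ge3$, these imply (7).

For $t=3$ we have $d_3=v+rb+a$. The inequalities $0<f_2=2u+rv-ra-c_3b$ and $u<c_3b$ give $a<v+rb$, so $d_3\ge2a$. Next, $0\ge f_3=2d_3-rd_4-a$ gives $rd_4\ge2rb$. This proves (7).

The root $\omega_t\alpha$ pairs nonpositively with every simple root. At vertices $1,2$ this follows from $f_t\le0<f_{t-1}$. At $z_1,z_2$ it follows from (7). At the other vertices it holds because $\alpha$ is reduced.

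Let $\gamma$ be a canonical summand of $\alpha$. Then $\gamma_\Gamma\in\mathbb N\pi_{t-1}+\mathbb N\pi_t$, so $\gamma\ne\pi_j$ for $j<t-1$. If $\gamma=\pi_{t-1}$, then $\langle\alpha,\gamma\rangle\ge\langle\gamma,\gamma\rangle=1$. But (4) gives
$$\langle\alpha,\pi_{t-1}\rangle=u-ac_{t-1}-bc_t<0.$$
Thus $\omega_t\gamma$ is positive, and $(\alpha,\gamma)=(\omega_t\alpha,\omega_t\gamma)\le0$. Lemma 7(2) and (K3) again give the result.

**Step 6: the case $t=2$.** Apply $S_1^+S_2^+$. We obtain a quiver $\widetilde Q$ with arrows $\chi:1\to z_1$ and $\psi:2\to z_2$, and the root $\widetilde\alpha=s_1s_2\alpha$. Its coordinates satisfy
$$\widetilde\alpha_1=d_3=a+rb-u>a,\qquad \widetilde\alpha_2=d_2=b+v>b,\qquad d_2<rd_3.\tag{8}$$
The last inequality follows from $f_2=2d_2-rd_3-b\le0$.

Let $\theta_1,\dots,\theta_r$ be the arrows of $\Gamma$. For $Z=S_1^+S_2^+X$, the space $\operatorname{Hom}_Q(P_3,X)\cong\operatorname{Hom}_{\widetilde Q}(P_1,Z)$ is the kernel of
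$$\Phi=(\chi,\psi\theta_1,\dots,\psi\theta_r):Z_1\to Z_{z_1}\oplus Z_{z_2}^{\,r}.$$
It suffices to show that $\Phi$ is injective for almost all $Z\in\operatorname{Ind}(\widetilde Q,\widetilde\alpha)$.

Let $y$ be the sum, over all arrows at $z_2$ other than $\psi$, of the coordinate of $\widetilde\alpha$ at the other end. Put $\ell=b-y$.

*Case (a): $\ell\ge d_3$.* We show that $\psi\theta_r$ is injective for almost all $Z$. By (O), we may reorient the other arrows at $z_2$ so that $z_2$ is a sink. Put $Z'=S^+_{z_2}Z$ and $Z''=S_2^+Z'$. Then
$$Z_2''=\ker(Z_1^r\oplus Z'_{z_2}\to Z_2),$$
and
$$\dim Z_2''=rd_3+(d_2+y-b)-d_2=rd_3-\ell\le(r-1)d_3.$$
By Lemma 4, the map $Z_2''\to Z_1^{r-1}$ given by the first $r-1$ arrows is injective for almost all $Z$.

The image of $Z'_{z_2}\to Z_2$ contains $\ker\psi$. So if $\psi\theta_rx=0$, then $Z_2''$ contains an element $(0,\dots,0,x,x')$ with $x'\in Z'_{z_2}$. The injectivity just proved forces $x=0$.

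*Case (b): $\ell<d_3$.* The map $\Phi$ is injective in a general representation of dimension $\widetilde\alpha$. Indeed, when $\psi$ is surjective the components of $\Phi$ can be chosen arbitrarily, and $d_3\le a+rb$. By Lemma 7(2), it is enough to prove $(\widetilde\alpha,\gamma)\le0$ for every canonical summand $\gamma$ of $\widetilde\alpha$ for $\widetilde Q$.

By (8), the maps $\chi$, $\psi$ and $Z_1^r\to Z_2$ are surjective in a general representation, and hence in its summands. Therefore
$$\gamma_{z_1}\le\gamma_1,\qquad\gamma_{z_2}\le\gamma_2\le r\gamma_1.\tag{9}$$
Put $g_i=(\widetilde\alpha,e_i)$. Since $\alpha$ is reduced, $g_i\le0$ outside $\{1,2,z_1,z_2\}$. Moreover,
$$g_1=2d_3-rd_2-a=-f_1<0,\qquad g_{z_1}=(\alpha,e_{z_1})+f_1\le f_1,\qquad g_{z_1}\le2a-d_3\le a.$$
Thus both $g_1$ and $g_1+g_{z_1}$ are at most $\min(0,2d_3-rd_2)$. We also have
$$g_2=f_2\le0,\qquad g_2+g_{z_2}=d_2-rd_3+\ell.$$
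For $i=1,2$, write $\gamma_ig_i+\gamma_{z_i}g_{z_i}=(\gamma_i-\gamma_{z_i})g_i+\gamma_{z_i}(g_i+g_{z_i})$. Then (9) gives
$$(\widetilde\alpha,\gamma)\le\gamma_1\bigl[\min(0,2d_3-rd_2)+r\max(0,d_2-rd_3+\ell)\bigr].$$
If the maximum is zero, the bracket is nonpositive. Otherwise the bracket is at most
$$(2-r^2)d_3+r\ell\le(2+r-r^2)d_3\le0.$$
This completes the induction. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** First let the field be the algebraic closure of a finite field, and take $q$ so that $U$ is defined over $\mathbb F_q$. We show that $R(X)\in U$ for almost all $X\in\operatorname{Ind}(Q,\alpha)$. For $r=1$ this is Lemma 4, and for $(m,n)=(0,0)$ it is trivial. Assume $r\ge2$ and $(m,n)\neq(0,0)$.

Delete the arrows of the pencil. Add new vertices $z_1,1,2,z_2$ with dimensions $m,m,n,n$, and arrows
$$i_\nu\longrightarrow z_1\longrightarrow1\xrightarrow{\ r\text{ arrows}\ }2\longrightarrow z_2\longrightarrow j_\mu .$$
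The new quiver is standard, and the value of $p$ is unchanged. Place $\bigoplus X_{i_\nu}$ at $z_1$ and $1$, place $\bigoplus X_{j_\mu}$ at $2$ and $z_2$, and use inclusions, identities, the $r$ block maps, and projections. This is a fully faithful embedding under which $R(X)$ becomes the restriction to $\Gamma$. It therefore suffices to treat standard quivers.

Suppose $\kappa>0$. By vector space duality we may assume $m<n$. Write $(m,n)=x\pi_j+y\pi_{j+1}$ with $x,y\ge0$. Then
$$\langle\pi_{j+2},(m,n)\rangle=-x\le0,\qquad\langle\pi_{j+1},(m,n)\rangle=y\ge0.$$
By Proposition 8, almost all $X$ satisfy
$$\operatorname{Hom}(P_{j+2},R(X))=0=\operatorname{Ext}^1(P_{j+1},R(X)).$$
By (K2), the only summands of $R(X)$ are then $P_j$ and $P_{j+1}$. So $R(X)$ is rigid, and its dense orbit lies in $U$.

Suppose $\kappa\le0$. By (R1) we may assume that $\alpha$ is reduced. Then
$$(\alpha,\alpha)\le(\alpha,\alpha_\Gamma)\le2\kappa\le0.\tag{10}$$
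If $p(\alpha)=1$, this forces $\kappa=0$, hence $r=2$ and $m=n$, which is the excluded case. Otherwise (R2) and Lemma 7(1), applied to $R^{-1}(U)$, give the assertion.

Now let $S$ be the constructible set of indecomposables with $R(X)\notin U$. An absolutely indecomposable $X$ has $(q-1)q^{\dim\operatorname{End}X-1}$ automorphisms. Hence each isomorphism class in $S_e(\mathbb F_q)$ has $(1+o(1))q^e$ points, uniformly. Thus $|S_e(\mathbb F_q)|=o(q^{p(\alpha)+e})$, and the Lang–Weil estimates give $\dim S_e-e<p(\alpha)$.

Finally, fix $Q$, $\alpha$, the pencil, and a bound on the degrees of equations for the complement of $U$. The theorem is then a first-order statement about algebraically closed fields, since indecomposability, invariance and dimension are definable. It holds over the algebraic closure of every finite field. By the Lefschetz principle it holds over every algebraically closed field. ∎

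**Proof of Theorem 1.** The representation $X$ is absolutely indecomposable and Ext commutes with field extension, so we may assume the field is algebraically closed. We may also assume $R(X)\neq0$.

For $r\ge2$, inequality (10) shows that $\kappa\le0$ is impossible for a real root. Hence a rigid module of dimension $(m,n)$ exists, as it also does for $r=1$. Apply Theorem 2 with $U$ its orbit. Since $p(\alpha)=0$, the set of indecomposables with $R(X)\notin U$ is empty. ∎

## 6. Proof of Theorem 3

**(2) implies (1).** A point is trivial, and $K_r$ is covered by Theorem 1. A representation of $\bullet\to\bullet\leftarrow\bullet$ is determined by its dimension vector and the ranks of its two maps and of their joint map. All three ranks are maximal by Theorem 1, so the restriction is the general representation. The last case is dual.

**(1) implies (2).** Condition (1) is invariant under duality. Rigidity passes to subquivers, and a real root representation of a full subquiver extends by zero to a real root representation.

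We first take $Q=\Gamma$. Every real root representation of a full subquiver must then be a brick, since $\dim\operatorname{End}-\dim\operatorname{Ext}^1=1$. Write $S(i)$ for the simple at $i$.

There is no oriented 2-cycle. If there were one on vertices $1,2$, then $\sigma_{S(1)}S(2)$ would not be a brick, by (1) of §2.

Suppose $\Gamma$ has a multiple arrow and at least three vertices. Take a full subquiver consisting of $K_r$, with $r\ge2$, and an adjacent vertex $3$. If arrows run both from $3$ to $K_r$ and from $K_r$ to $3$, then $\sigma_{P_1}S(3)$ is not a brick, by the same formula.

Otherwise, by duality, assume that $3$ is a source in this subquiver. Put $X=\sigma_{S(3)}P_2$, of dimension $\beta$. Its restriction to $K_r$ is $P_2$, and each arrow from $3$ acts surjectively. By (K2), $\operatorname{Hom}(P_4,X)=0$. Also $\operatorname{Hom}(X,P_4)=0$, because a morphism $P_2\to P_4$ that vanishes at one vertex is zero. Finally,
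$$\langle\pi_4,\beta\rangle=-1,\qquad\langle\beta,\pi_4\rangle\le c_3-c_4<0.$$
So the real root representation $\sigma_{P_4}X$ is not a brick, a contradiction.

If $\Gamma$ has no multiple edges and is not Dynkin, it contains a full Euclidean subquiver with at least three vertices. This subquiver has a tube of rank $\rho\ge2$. A module of regular length $\rho+1$ in that tube is a real root representation that is not a brick, again a contradiction.

Thus $\Gamma$ is some $K_r$ or is Dynkin. A Dynkin quiver outside our list contains, up to duality, one of the three full subquivers below. In each case we enlarge $\Gamma$ and give an indecomposable with Tits form $1$, hence a real root representation, whose restriction is not rigid.

*A path $1\to2\to3$.* Take $k\hookrightarrow k^2\twoheadrightarrow k$ with zero composite, and add an arrow $3\to1$ acting as the identity. This representation is uniserial. Its restriction is not rigid, since the composite is nonzero in a general representation.

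*A zigzag $1\to2\leftarrow3\to4$.* Use the same example with an identity inserted, namely $k\hookrightarrow k^2\xleftarrow{\mathrm{id}}k^2\twoheadrightarrow k$, and add an arrow $4\to1$ acting as the identity.

*Three arrows into one vertex.* Take three distinct planes $V_1,V_2,V_3\subset k^3$ through a common line $L$. Add two new vertices representing distinct lines in $V_3$, both different from $L$. The Tits form is $9+12+2-18-4=1$. An endomorphism preserves three distinct lines in each of $V_3$ and $k^3/L$, so it is scalar on both. The two scalars agree on $V_3/L$. Hence every endomorphism is a scalar plus a nilpotent, and the representation is indecomposable. Its restriction is not rigid, because three general planes in $k^3$ have no common line. ∎
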